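\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{{\rm N}}

\begin{document}

\title{The exact Walsh spectra of Taniguchi's and related bivariate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Walsh spectrum, with all multiplicities, of every function
$(XY,\,P(X^{q+1})+Q(X^qY)+R(XY^q)+S(Y^{q+1}))$ on $\F_{2^m}\times\F_{2^m}$, where $q=2^k$ and $P,Q,R,S$ are additive maps.
Nothing is assumed about $m$, $k$, the four maps or the differential uniformity. Apart from an elementary degenerate case, the amplitude of a component is read off from two $2\times 2$ matrices.
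We obtain closed formulas for the functions of Taniguchi, of Carlet, and of Zhou and Pott. For Taniguchi's functions the distribution depends on the coefficients $\alpha,\beta$ only through the number of roots of $X^{q+1}+\alpha X+\beta$.
A theorem of Anbar, Kalayc{\i} and Meidl states that for $\gcd(k,m)=1$ and $\alpha\beta\ne0$ these functions have only bent and semibent components. We prove this when there is at most one root, and disprove it in the remaining case of three roots.
Our formulas also show that for $m\ge3$ every APN-function of the above form has the classical spectrum.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020):} 94D10, 11T06, 11T23, 94A60

\section{Introduction}

Let $\V_n$ be an $\F_2$-vector space of dimension $n$ with a nondegenerate inner product $\langle\,,\,\rangle$. The {\it Walsh transform} of $f:\V_n\to\F_2$ is given by
\[ \widehat f(u)=\sum_{x\in\V_n}(-1)^{f(x)+\langle x,u\rangle}, \]
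and its set of values $\mathcal W_f$ is the {\it Walsh spectrum} of $f$. If $\mathcal W_f\subseteq\{0,\pm2^{(n+s)/2}\}$, then $f$ is {\it $s$-plateaued}. In this article $n$ is even, and the cases $s=0$ and $s=2$ are those of the {\it bent} and the {\it semibent} functions.

The {\it components} of a function $F:\V_n\to\V_n$ are the Boolean functions $F_c=\langle c,F\rangle$ with $c\ne0$. We write $\mathcal W_F$ for the union of their spectra, so that the {\it nonlinearity} of $F$ is $NL(F)=2^{n-1}-\frac12\max_{W\in\mathcal W_F}|W|$. If no derivative $F(x+a)+F(x)$, $a\ne 0$, takes a value more than $\delta$ times, then $F$ is {\it differentially $\delta$-uniform}. For $\delta=2$ one speaks of an {\it almost perfect nonlinear (APN)} function.

All components of a quadratic function are plateaued. A quadratic APN-function has the {\it classical spectrum} if two thirds of its components are bent and the others are semibent. This is not a consequence of the APN-property, as an example in dimension $6$ shows, see \cite{p}, and \cite{bgkv} for the known general restrictions. The spectrum therefore has to be computed for each construction separately.

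Several constructions belong to a class introduced by Carlet \cite{C13}, which consists of the functions
\begin{equation}\label{class}
F(X,Y)=\bigl(XY,\;P(X^{q+1})+Q(X^qY)+R(XY^q)+S(Y^{q+1})\bigr)
\end{equation}
on $\F_{2^m}\times\F_{2^m}$, where $q=2^k$ and $P,Q,R,S$ are additive maps of $\F_{2^m}$. It contains the functions of Carlet \cite{C11} and of Zhou and Pott \cite{zp}, whose APN members have the classical spectrum by Tan, Qu, Ling and Tan \cite{tqlt}. It also contains Taniguchi's functions \cite{tani},
\begin{equation}\label{Tani}
F(X,Y)=\bigl(XY,\;X^{q^3+q^2}+\alpha X^{q^2}Y^q+\beta Y^{q+1}\bigr).
\end{equation}
The work closest to ours is that of Anbar, Kalayc{\i} and Meidl \cite{akm}, who studied these three families for $\gcd(k,m)=1$ by means of Bezout's theorem. Their main result \cite[Theorem 3.1]{akm} states that for $\alpha\beta\neq0$ all components of \eqref{Tani} are bent or semibent, whether or not $F$ is APN. The spectra of later bivariate families, see \cite{cal,gk}, were obtained from the theorem of K\"olsch, Kriepke and Kyureghyan \cite{kkk} on $3$-to-$1$ APN-functions.

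The main result of \cite{akm} does not hold as stated. For $m=3$, $k=1$ and $\alpha=\beta=1$, the sum of the two coordinates of \eqref{Tani} is
\[ xy+x^{12}+x^4y^2+y^3=(x^4+y)^3\qquad(x,y\in\F_8). \]
The trace of this function is invariant under translation by a subspace of dimension $3$, so it is neither bent nor semibent. As explained in Section \ref{secT}, the gap in the proof affects the APN case as well.

In this article we determine the Walsh spectrum of every function \eqref{class}. We give the amplitude of each single component and the multiplicity of each Walsh coefficient, for arbitrary $P,Q,R,S$ and without the condition $\gcd(k,m)=1$ (Theorems \ref{single}, \ref{pencil} and \ref{main}). For Taniguchi's function with $\gcd(k,m)=1$ and $\beta\ne0$ the outcome is as follows, all other components being bent.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{roots of }X^{q+1}+\alpha X+\beta&\text{semibent}&\text{$4$-plateaued}\\ \hline
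0&(2^{2m}-1)/3&0\\
1&(2^m-1)(2^{m+1}-1)/3&0\\
3&(2^m-1)2^{m-1}&(2^m-1)(2^m-2)/6
\end{array}
\]
We also show that for $m\ge3$ all APN-functions \eqref{class} have the classical spectrum. Besides Taniguchi's, this covers the family in \cite{cbc} and the two recent families in \cite{zklpt}.

Section \ref{method} contains the method. We identify the linear space of a component with the space of homomorphisms between two semilinear maps of the plane, and then count the components of each amplitude. In Section \ref{spectra} we treat the class \eqref{class}, and make the result explicit for the functions of Taniguchi, Carlet, and Zhou and Pott.

\section{Semilinear maps and the nonlinearity of quadratic functions}\label{method}

\subsection{Semilinear maps and projective zeros}

Throughout, $m$ and $k$ are arbitrary positive integers, and
\[ K=\F_{2^m},\qquad q=2^k,\qquad e=\gcd(k,m),\qquad r=2^e,\qquad \ell=m/e. \]
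The automorphism $x\mapsto x^q$ of $K$ has order $\ell$ and fixed field $\F_r$. Recall that $\gcd(q+1,2^m-1)$ equals $1$ if $\ell$ is odd, and $r+1$ if $\ell$ is even. We write $\Tr$ for the absolute trace of $K$, and $\tr$ for the trace of a matrix. For a square matrix $M$ over $K$, let $M^{(q)}$ be obtained by raising all entries to the power $q$, and put
\[ \Nm(M)=MM^{(q)}\cdots M^{(q^{\ell-1})}. \]
For $1\times1$ matrices this is the norm from $K$ onto $\F_r$.

An additive map $\varphi$ of a $K$-vector space is called {\it semilinear} if $\varphi(tv)=t^q\varphi(v)$ for $t\in K$. Then $\varphi^\ell$ is $K$-linear, and if $\varphi(v)=Mv^{(q)}$, its matrix is $\Nm(M)$. The following form of Hilbert's Theorem 90 is well known. It underlies the root counts for linearized and projective polynomials in \cite{cmpz,ms}.

\begin{lemma}\label{descent}
Let $\varphi$ be a semilinear map of a finite-dimensional $K$-vector space. Every $\F_r$-basis of $\{v:\varphi(v)=v\}$ is a $K$-basis of $\{v:\varphi^\ell(v)=v\}$.
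\end{lemma}
\begin{proof}
If $\varphi^\ell(v)=v$, then $\sum_{i=0}^{\ell-1}t^{q^i}\varphi^i(v)$ is fixed by $\varphi$ for all $t\in K$. When $t$ runs through an $\F_r$-basis of $K$, the coefficients $t^{q^i}$ form an invertible matrix. Hence $v$ is in the $K$-span of the fixed vectors. Suppose that some $\F_r$-independent fixed vectors satisfy a $K$-linear relation, and take a shortest one, with one coefficient equal to $1$. Adding its image under $\varphi$ gives a shorter nontrivial relation, which is impossible.
\end{proof}

We consider {\it biprojective} polynomials
\[ g=aX^{q+1}+bX^qY+cXY^q+dY^{q+1}\in K[X,Y]. \]
Let $\rho=\rho(g)$ be the number of zeros of $g$ on the projective line over $K$. We call $g$ {\it degenerate} if $g=\gamma L^{q+1}$ with $\gamma\in K$ and a nonzero linear form $L$. This includes $g=0$. Put
\[ M=\begin{pmatrix}b&d\\a&c\end{pmatrix},\qquad \Delta=ad+bc,\qquad \tau(v)=Mv^{(q)},\qquad A=\Nm(M). \]
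If $[u,v]$ denotes the determinant of two column vectors $u,v\in K^2$, then
\begin{equation}\label{det}
g(v)=[\tau v,v],\qquad [\tau u,\tau v]=\Delta[u,v]^q.
\end{equation}
Thus $\rho$ is the number of lines through the origin which $\tau$ maps into themselves. This way of writing $g$ is used to prove the APN-property in \cite[Section 2.5]{cal}, where it is attributed to Shi, Qu and Li.

We say that $g$ and $g\circ U$ are {\it equivalent} if $U\in{\rm SL}_2(K)$. The substitution replaces $M$ by $U^{-1}MU^{(q)}$ and $A$ by $U^{-1}AU$, and it preserves $\Delta$ and $\rho$. The root counts in the next lemma are known, see \cite{bl,ms}. We include a proof since we need the normal forms.

\begin{lemma}\label{normal}
Let $g$ be nondegenerate.
\begin{itemize}
\item[(i)] If $\Delta=0$, then $g$ is equivalent to $bX^qY$ for some $b\ne0$. In this case $\rho=2$, and $A$ is not a scalar matrix.
\item[(ii)] If $A$ is scalar, then $g$ is equivalent to $\gamma(X^qY+XY^q)$ for some $\gamma\ne0$, and $\rho=r+1$. Otherwise $\rho\le2$.
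\item[(iii)] If $e=1$ and $\Delta\ne0$, then either $\tr A=1$ and $\rho=0$, or $\tr A=0$ and $\rho\in\{1,3\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $M$ has rank one, $g=L_1^qL_2$ with linear forms $L_1,L_2$, which are independent because $g$ is nondegenerate. A substitution of determinant $1$ turns them into multiples of $X$ and $Y$. For $bX^qY$ we have $A={\rm diag}(\Nm(b),0)$.

(ii) A line invariant under $\tau$ is invariant under $A$, so $\rho\le2$ unless $A$ is scalar. Let $A=tI$. Then $\Delta\ne0$ by (i), and $A^{(q)}=M^{-1}AM$ shows that $t\in\F_r^*$. Choose $\gamma$ with $\Nm(\gamma)=t$. Lemma \ref{descent}, applied to $\gamma^{-1}\tau$, gives a basis $v_1,v_2$ with $\tau v_i=\gamma v_i$. Multiplying both vectors by the same scalar, which only changes $\gamma$, we achieve $[v_1,v_2]=1$. In this basis $M=\gamma I$, that is, $g=\gamma(X^qY+XY^q)$. This polynomial vanishes at $(x,y)$ exactly when $x$ and $y$ are dependent over $\F_r$. Hence $\rho=r+1$.

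(iii) Here $\det A=\Nm(\Delta)=1$, and $A^{(q)}=M^{-1}AM$ gives $\tr A\in\F_2$. If $\tau v=tv$ with $v\neq0$, then $Av=\Nm(t)v=v$. For $\tr A=1$ the matrix $A$ has no eigenvalue $1$, so $\rho=0$. For $\tr A=0$ we have $(A+I)^2=0$. Then either $A=I$ and $\rho=3$, or $\ker(A+I)$ is the only eigenline of $A$. This line is invariant under $\tau$, since $\tau$ commutes with $A$, and so $\rho=1$.
\end{proof}

\subsection{Determining the amplitude of a class of quadratic functions}

For a quadratic function $f$ with $f(0)=0$ put $\tilde D_vf(u)=f(u+v)+f(u)+f(v)$. If $f$ is Boolean, its {\it linear space} $\Lambda_f$ consists of the $v$ for which $\tilde D_vf$ vanishes identically, and $f$ is $s$-plateaued with $s=\dim_{\F_2}\Lambda_f$. For $f$ on $K^2$, the identities $\sum_u\widehat f(u)=2^{2m}$ and $\sum_u\widehat f(u)^2=2^{4m}$ give
\begin{equation}\label{signs}
|\{u:\widehat f(u)=\pm2^{m+s/2}\}|=2^{2m-s-1}\pm2^{m-s/2-1}.
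\end{equation}
So $s$ determines the value distribution of $\widehat f$, including the signs.

We will find $s$ for all functions
\[ f_{\lambda,g}(x,y)=\Tr(\lambda xy+g(x,y)),\qquad\lambda\in K,\quad g\text{ biprojective}. \]
By \eqref{det} we have
\begin{equation}\label{polar}
\tilde D_vf_{\lambda,g}(u)=\Tr\bigl(\lambda[v,u]+[\tau v,u]+[v,\tau u]\bigr).
\end{equation}
In particular, $s$ does not change when $g$ is replaced by an equivalent polynomial. For fixed $g$ we denote the linear space of $f_{\lambda,g}$ by $\Lambda_\lambda$.

\begin{theorem}\label{single}
Let $g$ be nondegenerate, let $\lambda\in K$, and put
\[ A=\Nm(M),\qquad B=\Nm(C),\qquad\text{where}\quad C=\begin{pmatrix}0&\Delta\\1&\lambda^q\end{pmatrix}. \]
Then $f_{\lambda,g}$ is bent if $\tr A\ne\tr B$, it is $4e$-plateaued if $A$ and $B$ are both scalar, and it is $2e$-plateaued in all other cases.
\end{theorem}
\begin{proof}
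First let $\Delta\ne0$, so that $\tau$ is bijective. We raise the first two terms in \eqref{polar} to the power $q$, which does not change their trace, and apply \eqref{det}. This gives
\[ \tilde D_vf_{\lambda,g}(u)=\Tr\bigl(\Delta^{-1}[\lambda^q\tau v+\tau^2v+\Delta v,\;\tau u]\bigr), \]
and therefore
\begin{equation}\label{kernel}
\Lambda_\lambda=\{v\in K^2:\tau^2v+\lambda^q\tau v+\Delta v=0\}.
\end{equation}
If $Z$ is a $2\times2$ matrix with columns $v,v'$, then $MZ^{(q)}$ has the columns $\tau v,\tau v'$, and $ZC$ has the columns $v',\Delta v+\lambda^qv'$. Hence $MZ^{(q)}=ZC$ holds if and only if $v'=\tau v$ and $v\in\Lambda_\lambda$. In this way $\Lambda_\lambda$ is isomorphic to the fixed space of the semilinear map $\varphi(Z)=MZ^{(q)}C^{-1}$. As $\varphi^\ell(Z)=AZB^{-1}$, Lemma \ref{descent} yields
\[ \dim_{\F_r}\Lambda_\lambda=\dim_KH,\qquad H=\{Z:AZ=ZB\}. \]

The essential point is that $A$ and $B$ have the same determinant $\Nm(\Delta)\ne0$. Let $\chi$ be the characteristic polynomial of $A$. For $Z\in H$, the Cayley--Hamilton theorem gives
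\[ 0=\chi(A)Z=Z\chi(B)=(\tr A+\tr B)ZB. \]
So $H=0$ if the traces differ. Suppose that they agree, so that $A$ and $B$ have the same characteristic polynomial. If neither is scalar, they are similar, and $H$ has the same dimension as the centralizer of $A$, namely $2$. If exactly one of them is a scalar matrix $tI$, then the other is $tI+E$ with $E$ nilpotent of rank one. Then $H$ is defined by $ZE=0$ or by $EZ=0$, and again has dimension $2$. If both are scalar, then they are equal, since square roots in $K$ are unique, and $\dim_KH=4$.

Now let $\Delta=0$. By Lemma \ref{normal}(i) we may assume $g=bX^qY$. Then $A$ is not scalar, $\tr A=\Nm(b)\neq 0$, and $\tr B=\Nm(\lambda)$ because $C$ is triangular. The linear space of $f_{\lambda,g}=\Tr(y(\lambda x+bx^q))$ is the product of the kernels of $x\mapsto\lambda x+bx^q$ and of its adjoint. Both kernels have $r$ elements if $\lambda/b$ is a nonzero $(q-1)$-th power, that is, if $\Nm(\lambda)=\Nm(b)$. Otherwise both are trivial.
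\end{proof}

The matrix $C$ belongs to the polynomial $X^{q+1}+\lambda^qXY^q+\Delta Y^{q+1}$. Applying Lemma \ref{normal}(ii) and (iii) to this polynomial and to $g$, we obtain a criterion without matrices.

\begin{corollary}\label{roots}
Let $\gcd(k,m)=1$ and $\Delta\ne0$, and let $\rho'$ be the number of roots of $X^{q+1}+\lambda^qX+\Delta$ in $K$. Then $f_{\lambda,g}$ is bent if exactly one of $\rho,\rho'$ is $0$, it is $4$-plateaued if $\rho=\rho'=3$, and it is semibent otherwise.
\end{corollary}

The degenerate case reduces to the Gold function.

\begin{lemma}\label{degenerate}
Let $g=\gamma L^{q+1}$ with a nonzero linear form $L$. For $\lambda\ne0$ the function $f_{\lambda,g}$ is bent. The function $f_{0,g}$ is $(m+s')$-plateaued, where $s'$ is the dimension of the linear space of $\Tr(\gamma x^{q+1})$ on $K$. We have $s'=m$ if $\gamma=0$, and otherwise
\[ s'=\begin{cases} e&\text{if $\ell$ is odd,}\\ 2e&\text{if $\ell$ is even and $\gamma$ is an $(r+1)$-th power,}\\ 0&\text{if $\ell$ is even and $\gamma$ is not an $(r+1)$-th power.}\end{cases} \]
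\end{lemma}
\begin{proof}
We may assume $L=X$. For $\lambda\ne0$ we have a Maiorana--McFarland bent function, and $f_{0,g}$ does not depend on $y$. The linear space of $\Tr(\gamma x^{q+1})$ is given by $\gamma x+\gamma^qx^{q^2}=0$, or equivalently by $\gamma x^{q+1}\in\F_r$. Since $t^{q+1}=t^2$ for $t\in\F_r$, it has $1+(r-1)|\{x:\gamma x^{q+1}=1\}|$ elements if $\gamma\neq0$. The value of $\gcd(q+1,2^m-1)$ now gives $s'$.
\end{proof}

\subsection{Counting the functions of each amplitude}

We fix a nondegenerate $g$ and let $\lambda$ vary. Let $n_2(g)$ and $n_4(g)$ be the numbers of $\lambda\in K$ for which $f_{\lambda,g}$ is $2e$-plateaued and $4e$-plateaued, respectively. Define $j=j(g)\in\{0,1,2\}$ by requiring that $f_{0,g}$ is $2ej$-plateaued. This number is needed only for even $\ell$. It is then given by Theorem \ref{single} with
\begin{equation}\label{B0}
B={\rm diag}(D,D^q),\qquad D=\Delta^{1+q^2+\cdots+q^{\ell-2}}.
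\end{equation}

\begin{theorem}\label{pencil}
Let $g$ be nondegenerate. The number $\kappa=\kappa(g)$ of solutions of $g(x,y)=1$ in $K^2$ is
\begin{equation}\label{kappa}
\kappa=\begin{cases}2^m+1-\rho&\text{if $\ell$ is odd,}\\ 2^m+1-\rho+(-r)^{\ell/2}\bigl(\rho-1-(-r)^j\bigr)&\text{if $\ell$ is even,}\end{cases}
\end{equation}
and we have
\begin{align}
n_2(g)&=\frac{\rho(2^m-1)+(r-1)\kappa}{r^2-1},& n_4(g)&=0&&\text{if }\rho\le2,\label{few}\\
n_2(g)&=\frac{r(2^m-1)-\kappa}{r^2-r},& n_4(g)&=\frac{\kappa}{r^3-r}&&\text{if }\rho=r+1.\label{many}
\end{align}
If $\rho=r+1$ and $\ell\ge3$, then $\kappa$, $n_2(g)$ and $n_4(g)$ are positive.
\end{theorem}
\begin{proof}
We first count the pairs $(\lambda,v)$ with $0\ne v\in\Lambda_\lambda$. For this we test $v$ against its own multiples; a similar device appears in \cite{bbmm}. By \eqref{polar},
\[ \tilde D_vf_{\lambda,g}(tv)=\Tr\bigl((t+t^q)g(v)\bigr), \]
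which vanishes for all $t\in K$ if and only if $g(v)\in\F_r$. So this condition is necessary for $v\in\Lambda_\lambda$. If it holds, then $\tilde D_vf_{0,g}$ is an $\F_2$-linear form on $K^2/Kv$. As $u\mapsto[v,u]$ identifies this quotient with $K$, the form equals $\Tr(\lambda[v,u])$ for exactly one $\lambda$. Hence $v$ lies in exactly one $\Lambda_\lambda$. Since $g(tv)=t^2g(v)$ for $t\in\F_r$, every value in $\F_r^*$ is taken $\kappa$ times by $g$. With Theorem \ref{single} we obtain
\begin{equation}\label{count}
(r^2-1)n_2(g)+(r^4-1)n_4(g)=\rho(2^m-1)+(r-1)\kappa.
\end{equation}
If $\rho\le2$, then $A$ is not scalar. Thus $n_4(g)=0$, and \eqref{few} follows.

If $\rho=r+1$, we may assume $M=\gamma I$ and $g=\gamma(X^qY+XY^q)$ by Lemma \ref{normal}(ii). Then \eqref{kernel} imposes the same equation on both coordinates of $v$. Hence $\Lambda_\lambda=E_\lambda\times E_\lambda$ for an $\F_r$-subspace $E_\lambda$ of $K$, of dimension at most $2$. Now $g(x,y)\ne0$ if and only if $x,y$ are independent over $\F_r$. The number of $v\in\Lambda_\lambda$ with $g(v)\ne0$ is therefore $(r^2-1)(r^2-r)$ if $f_{\lambda,g}$ is $4e$-plateaued, and $0$ otherwise. Summing over $\lambda$ gives
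\[ (r-1)\kappa=(r^2-1)(r^2-r)\,n_4(g), \]
which together with \eqref{count} proves \eqref{many}.

Next we compute $\kappa$. If $\ell$ is odd, then $t\mapsto t^{q+1}$ permutes $K$. Each of the $2^m+1-\rho$ lines through the origin on which $g$ does not vanish then contains exactly one solution of $g=1$.

Let $\ell$ be even, and put $\omega=(-r)^{\ell/2}$, so that $\omega^2=2^m$. The $(r+1)$-th roots of unity lie in $K$, act freely on the nonzero vectors and preserve $g$. Hence $\widehat{f_{0,g}}(0)\equiv1\pmod{r+1}$. As this Walsh coefficient is $0$ or $\pm r^{\ell+j}$, and $r+1\ge3$, it follows that
\[ \widehat{f_{0,g}}(0)=(-r)^{\ell+j}=2^m(-r)^j. \]
The same argument and Lemma \ref{degenerate} give the familiar value of $\sum_{t\in K}(-1)^{\Tr(\gamma t^{q+1})}$ for $\gamma\ne0$. It is $-r\omega$ if $\gamma$ is an $(r+1)$-th power, and $\omega$ otherwise. In both cases it equals $\omega(1-|\{t:\gamma t^{q+1}=1\}|)$. We now sum $(-1)^{f_{0,g}}$ over each of the $2^m+1$ lines through the origin and add the results. The origin is counted $2^m+1$ times, so
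\[ 2^m(-r)^j+2^m=\rho\,2^m+\omega(2^m+1-\rho-\kappa). \]
Division by $\omega$ gives \eqref{kappa}.

Finally let $\rho=r+1$ and $\ell\ge3$. If $\ell$ is odd, then $\kappa=2^m-r>0$. If $\ell$ is even, then $j\ne1$, because $A$ is scalar and the matrix \eqref{B0} is scalar as soon as its trace is $0$. Since $|\omega|\ge r^2$, we get
\[ |\kappa-(2^m-r)|\le|\omega|(r^2-r)\le2^m-r|\omega|<2^m-r. \]
In both cases $0<\kappa<2(2^m-r)<r(2^m-1)$, and the last assertion follows from \eqref{many}.
\end{proof}

\section{The spectrum of Taniguchi's and related functions}\label{spectra}

Let $F$ be of the form \eqref{class}. We denote by $P^*$ the adjoint of $P$, defined by $\Tr(\mu P(z))=\Tr(P^*(\mu)z)$, and similarly for $Q,R,S$. The components of $F$ are the functions $F_{\lambda,\mu}=f_{\lambda,g_\mu}$ with $(\lambda,\mu)\ne(0,0)$, where
\[ g_\mu=P^*(\mu)X^{q+1}+Q^*(\mu)X^qY+R^*(\mu)XY^q+S^*(\mu)Y^{q+1}. \]
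Together with \eqref{signs}, the following theorem gives the multiplicity of every Walsh coefficient of $F$.

\begin{theorem}\label{main}
Let $F$ be any function \eqref{class}, and let $\mathcal D$ be the set of $\mu\in K$ for which $g_\mu$ is degenerate.
\begin{itemize}
\item[(i)] For $\mu\in\mathcal D$, the components $F_{\lambda,\mu}$ with $\lambda\ne0$ are bent, and $F_{0,\mu}$ is $(m+s')$-plateaued with $s'$ as in Lemma \ref{degenerate}.
\item[(ii)] Among the components with $\mu\notin\mathcal D$, the numbers of $2e$-plateaued and of $4e$-plateaued ones are
\[ n_2(F)=\sum_{\mu\notin\mathcal D}n_2(g_\mu)\qquad\text{and}\qquad n_4(F)=\sum_{\mu\notin\mathcal D}n_4(g_\mu), \]
with the terms given by \eqref{kappa}--\eqref{many}. All others are bent.
\item[(iii)] Let $\ell\ge3$ and $\mathcal D=\{0\}$. If $\rho(g_\mu)\le2$ for all $\mu\ne0$, then
\[ \mathcal W_F=\{0,\pm2^m,\pm2^{m+e}\},\qquad NL(F)=2^{2m-1}-2^{m+e-1}. \]
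Otherwise
\[ \mathcal W_F=\{0,\pm2^m,\pm2^{m+e},\pm2^{m+2e}\},\qquad NL(F)=2^{2m-1}-2^{m+2e-1}. \]
\end{itemize}
In particular, for $\gcd(k,m)=1$ and $m\ge3$, all components of $F$ are bent or semibent if and only if every $g_\mu$, $\mu\ne0$, is nondegenerate and has at most two projective zeros.
\end{theorem}
\begin{proof}
Part (i) is Lemma \ref{degenerate}, and (ii) follows from Theorems \ref{single} and \ref{pencil}.

For (iii) we note that $v\in\Lambda_{F_c}$ if and only if $c$ is orthogonal to the image of the additive map $\tilde D_vF$. Counting such pairs $(c,v)$ in two ways gives
\begin{equation}\label{double}
\sum_{c\ne0}\bigl(|\Lambda_{F_c}|-1\bigr)=\sum_{v\ne0}\bigl(|\ker\tilde D_vF|-1\bigr).
\end{equation}
The right side is positive, so some component is not bent, whereas the components $F_{\lambda,0}$ are bent. If $\rho(g_\mu)\le2$ for all $\mu\ne0$, then $n_4(F)=0$ and hence $n_2(F)>0$. Otherwise both numbers are positive by Theorem \ref{pencil}. As $4e<2m$, all the listed values occur by \eqref{signs}.

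The last assertion follows from (iii) and (i), since $m+s'\ge3$.
\end{proof}

As the proof below shows, the differential uniformity of a function \eqref{class} is at least $r$. For $\ell\ge3$, all functions which attain this bound have the same spectrum.

\begin{theorem}\label{apn}
Let $\ell\ge3$. For a function $F$ of the form \eqref{class} the following are equivalent.
\begin{itemize}
\item[(i)] $F$ is differentially $r$-uniform.
\item[(ii)] $\rho(g_\mu)=0$ for all $\mu\ne0$.
\item[(iii)] Exactly $(2^{2m}-1)/(r+1)$ components of $F$ are $2e$-plateaued, and all others are bent.
\end{itemize}
In particular, for $m\ge3$ every APN-function \eqref{class} has the classical spectrum.
\end{theorem}
\begin{proof}
For $v=(x,y)\ne0$ we use the additive map
\[ T_v(z)=P(x^{q+1}z)+Q(x^qyz)+R(xy^qz)+S(y^{q+1}z) \]
from Carlet's APN-criterion \cite{C13}. It satisfies
\[ \Tr(\mu T_v(z))=\Tr(zg_\mu(v)),\qquad \tilde D_{t_1v}F(t_2v)=\bigl(0,T_v(t_1^qt_2+t_1t_2^q)\bigr) \]
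for $t_1,t_2\in K$. Hence $\F_rv\subseteq\ker\tilde D_vF$, whatever the value of $\ell$. In particular an APN-function has $e=1$ and $\ell=m$, so the last assertion follows from the equivalence.

(i)$\Rightarrow$(ii). Suppose that $g_\mu(v)=0$ with $\mu\neq0$ and $v\ne0$. Then $T_v$ is not surjective, so $T_v(z)=0$ for some $z\ne0$. By Theorem \ref{pencil}, the polynomial $z^{-1}(X^qY+XY^q)$ takes the value $1$. Thus $z=t_1^qt_2+t_1t_2^q$, where $t_1,t_2$ are necessarily independent over $\F_r$. The kernel of $\tilde D_{t_1v}F$ contains $\F_rt_1v$ and $t_2v$, so it has more than $r$ elements.

(ii)$\Rightarrow$(iii). A degenerate polynomial has a projective zero, so $\mathcal D=\{0\}$. For each $v\ne0$ the additive map $\mu\mapsto g_\mu(v)$ is injective, and hence takes the value $1$ exactly once. Therefore $\sum_{\mu\ne0}\kappa(g_\mu)=2^{2m}-1$, and (iii) follows from \eqref{few}.

(iii)$\Rightarrow$(i). The left side of \eqref{double} equals $(r-1)(2^{2m}-1)$. Every kernel on the right side has at least $r$ elements, and so it has exactly $r$.
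\end{proof}

Theorem \ref{apn} applies for instance to the APN-functions
\[ \bigl(XY,\;X^{q+1}+(X^qY)^{2^{m/2}}+bXY^q+cY^{q+1}\bigr) \]
of \cite{cbc}, and to both families in \cite[Theorem 1]{zklpt}. For the latter, one coordinate is the norm from $\F_{2^{2m}}$ to $K$, which is a nonzero multiple of $XY$ up to additive terms. By \cite[Equation (9)]{zklpt}, the other coordinate is $h_0+h_1^2+h_2^4$ with binary cubic forms $h_i$. These functions are therefore extended affine equivalent to functions \eqref{class} with $k=1$.

\subsection{Taniguchi's function}\label{secT}

For the function \eqref{Tani} the sums in Theorem \ref{main} can be evaluated without computing the individual terms.

\begin{theorem}\label{TThm}
Let $m,k\ge1$ and $(\alpha,\beta)\ne(0,0)$, let $F$ be the function \eqref{Tani}, and let $\rho$ be the number of distinct roots of $X^{q+1}+\alpha X+\beta$ in $K$. Every component of $F$ is bent, $2e$-plateaued or $4e$-plateaued, and the numbers of components of the last two kinds are as follows.
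\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\rho&n_2(F)&n_4(F)\\ \hline
0&(2^{2m}-1)/(r+1)&0\\
1&(2^m-1)(r2^m-1)/(r^2-1)&0\\
2&(2^m-1)^2/(r-1)&0\\
r+1&(2^m-1)2^m/r&(2^m-1)(2^m-r)/(r^3-r)
\end{array}
\]
\end{theorem}
\begin{proof}
Write $\alpha=\alpha_0^q$ and $\mu=\nu^{q^2}$ with $\alpha_0,\nu\in K$. For $\mu\ne0$ we have
\begin{equation}\label{gmu}
g_\mu=\nu X^{q+1}+\nu^q\alpha_0X^qY+\nu^{q^2}\beta Y^{q+1}=\nu\,g_1(X,\nu^{q-1}Y).
\end{equation}
The polynomial $g_1$ is nondegenerate: its determinant $\Delta$ is $\beta$, and if $\beta=0$, then $g_1=X^q(X+\alpha_0Y)$ with $\alpha_0\ne0$. Moreover,
\[ g_1(X+\alpha_0Y,Y)=X^{q+1}+\alpha XY^q+\beta Y^{q+1}. \]
By \eqref{gmu}, every $g_\mu$ with $\mu\ne0$ is therefore nondegenerate and has $\rho$ projective zeros. Equation \eqref{gmu} also shows that $\kappa(g_\mu)$ is the number of solutions of $g_1(v)=\nu^{-1}$. Consequently
\[ \sum_{\mu\ne0}\kappa(g_\mu)=|\{v\in K^2:g_1(v)\ne0\}|=(2^m-1)(2^m+1-\rho). \]
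Summing \eqref{few} or \eqref{many} over $\mu\ne0$ gives the table.
\end{proof}

For $\gcd(k,m)=1$ and $\beta\ne0$ we have $\rho\in\{0,1,3\}$ by Lemma \ref{normal}(iii), and we obtain the table of the introduction. The polynomial \eqref{gmu} has $\Delta=\beta\nu^{q^2+1}$, so Corollary \ref{roots} also tells us which components are of which kind.

\begin{corollary}\label{TCor}
Let $F$ and $\rho$ be as in Theorem \ref{TThm}, with $\gcd(k,m)=1$ and $\beta\ne0$. For $\lambda\in K$ and $\mu=\nu^{q^2}\ne0$, let $\rho'$ be the number of roots in $K$ of
\[ X^{q+1}+\lambda^qX+\beta\nu^{q^2+1}. \]
Then $F_{\lambda,\mu}$ is bent if exactly one of $\rho,\rho'$ is $0$, it is $4$-plateaued if $\rho=\rho'=3$, and it is semibent otherwise. The nonlinearity of $F$ is $2^{2m-1}-2^m$ if $\rho\le1$, and $2^{2m-1}-2^{m+1}$ if $\rho=3$.
\end{corollary}

Thus the conclusion of \cite[Theorem 3.1]{akm} fails exactly when $\rho=3$. By Bluher's count \cite{bl}, this happens for $\lfloor2^m/6\rfloor$ values of $\beta$ for each $\alpha\ne0$, and hence for every $m\ge3$.

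The proof in \cite{akm} describes the linear space of $F_{\lambda,\mu}$, $\mu\ne0$, by two linearized polynomials of degree $q^2$ whose curves have no common point at infinity. This correctly gives $s\le4$. The step to $s\le2$ rests on the claim that the curves have a multiple intersection point. However, the terms of degree one of the two polynomials are $\nu^q\alpha_0X+\nu Y$ and $\mu\beta X$. Their Jacobian determinant is the nonzero constant $\nu\mu\beta$, so all intersections are transversal, also when $F$ is APN.

\subsection{Carlet's function and the Zhou-Pott function}

Up to a Frobenius power in the second coordinate, the function in \cite{C11} is $F=(XY,g(X,Y))$ with a biprojective polynomial $g$. If $g$ is degenerate, its spectrum is given by Lemma \ref{degenerate}.

\begin{corollary}\label{CCor}
Let $m,k\ge1$, and let $F=(XY,g(X,Y))$ with $g$ nondegenerate. Then the conclusion of Theorem \ref{TThm} holds with $\rho=\rho(g)$.
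\end{corollary}
\begin{proof}
Here $g_\mu=\mu g$. For $\mu\neq0$ this polynomial is nondegenerate with $\rho$ projective zeros, and again $\sum_{\mu\ne0}\kappa(g_\mu)=(2^m-1)(2^m+1-\rho)$.
\end{proof}

For the functions of Zhou and Pott \cite{zp} the number $\rho(g_\mu)$ can vary with $\mu$, and we need the full formula \eqref{kappa}.

\begin{corollary}\label{ZCor}
Let $m,k\ge1$, $i\ge0$, $\alpha\in K^*$ and
\[ F(X,Y)=\bigl(XY,\;X^{q+1}+\alpha Y^{(q+1)2^i}\bigr). \]
Every component of $F$ is bent, $2e$-plateaued or $4e$-plateaued. If $\ell$ is odd, then $n_2(F)$ and $n_4(F)$ are as in the row $\rho=1$ of Theorem \ref{TThm}.

If $\ell$ is even, let $h=\gcd(2^i-1,r+1)$, and put $z=h$ if $\alpha$ is an $h$-th power in $K$, and $z=0$ otherwise. Put $\theta=(-r)^{\ell/2}(z-r-1)$ if $\alpha$ is an $(r+1)$-th power, and $\theta=(-r)^{\ell/2}z$ otherwise. Then
\begin{align*}
n_4(F)&=(2^m-1)\,\frac{z(2^m-r)+(r-1)\theta}{(r+1)(r^3-r)},\\
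n_2(F)&=(2^m-1)\,\frac{z(2^m-1)+(r-1)(2^m+1-z+\theta)}{r^2-1}-(r^2+1)\,n_4(F).
\end{align*}
\end{corollary}
\begin{proof}
We have $g_\mu=\mu X^{q+1}+(\mu\alpha)^{2^{-i}}Y^{q+1}$, which is nondegenerate for $\mu\ne0$. If $\ell$ is odd, then $\rho(g_\mu)=1$ and $\kappa(g_\mu)=2^m$, and we apply \eqref{few}.

Let $\ell$ be even. We identify $K^*$ modulo the $(r+1)$-th powers with $\mathbb Z/(r+1)\mathbb Z$. If $\mu$ and $\alpha$ have the classes $u$ and $c$, then the two coefficients of $g_\mu$ have the classes $u$ and $u'=2^{-i}(u+c)$. We have $\rho(g_\mu)=r+1$ if $u=u'$, and $\rho(g_\mu)=0$ otherwise. The condition $u=u'$ means $(2^i-1)u=c$, and it has $z$ solutions $u$.

By Lemma \ref{degenerate}, $j(g_\mu)$ is the number of zeros among $u,u'$. If $c=0$, then $j=2$ for $u=0$, which is one of the $z$ solutions. If $c\ne0$, then $j=1$ for $u=0$ and $u=-c$, neither of which is a solution. In all other cases $j=0$. By \eqref{kappa}, the sum of $\kappa$ over the $z$ solutions is
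\[ z(2^m-r)+(r-1)\theta, \]
and its sum over all $r+1$ classes $u$ is $(r+1)(2^m+1-z+\theta)$. Each class contains $(2^m-1)/(r+1)$ elements $\mu$. The formula for $n_4(F)$ now follows from \eqref{many}, and the one for $n_2(F)$ from \eqref{count}.
\end{proof}

These two results correct the corresponding corollaries in \cite[Section 3.2]{akm}. For $\gcd(k,m)=1$ and $m\ge3$, Carlet's function has $4$-plateaued components whenever $g$ has three projective zeros. The Zhou-Pott function has such components whenever $m$ is even and $i$ is odd, also if $\alpha$ is a non-cube. In the APN cases we recover the results of \cite{tqlt}.

We end with a remark on the scope of the method. Theorem \ref{single} and Lemma \ref{degenerate} give the amplitude of each component of any function whose two coordinates are sums of additive maps applied to $XY$, $X^{q+1}$, $X^qY$, $XY^q$ and $Y^{q+1}$. The last assertion of Theorem \ref{apn} does not extend to this larger class. Indeed, for $m=3$ and $k=1$ the same two results show that $f_{\lambda,g}$ is affine only for $\lambda=0$ and $g=0$. Since $5\cdot3=\binom62$, the larger class then contains all quadratic functions in dimension $6$ up to affine terms, including the APN-function with a non-classical spectrum. We do not know whether $(XY,G(X,Y))$ can be APN with a non-classical spectrum for a quadratic $G$ which is not of the form in \eqref{class}.

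\end{document}
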